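\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Prescribed $L_p$ curvature problem]{A short solution of the even prescribed $L_p$ curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Ivaki on the even prescribed $L_p$ curvature problem for $1<p<k+1$. The $C^0$ estimate comes from evaluating the equation at two points, and existence comes from Schaefer's fixed point theorem.
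\end{abstract}

\maketitle

\section{Introduction}

For a closed, strictly convex hypersurface in $\bbR^{n+1}$, regard the support function $s$ and the $k$-th elementary symmetric function $S_k$ of the principal curvatures as functions of the outer unit normal. The prescribed $L_p$ curvature problem reads as follows.

\begin{question}
Which positive functions $f$ on $\bbS^n$ satisfy
\begin{equation}\label{problem}
fs^{p-1}S_k=\mathrm{const}
\end{equation}
for some closed, strictly convex hypersurface?
\end{question}

For $k=n$ this is Lutwak's $L_p$-Minkowski problem; see \cite{Lut93,CW06}. For $k<n$, B.~Guan and P.~Guan \cite{GG02} solved the case $p=1$ with $f$ even, that is, $f(-x)=f(x)$. The case $p>k+1$ is treated in \cite{GRW15,BIS21}, and the case $p=k+1$ in \cite{Lee23,MWW24}. The range in between was settled by Hu and Ivaki \cite[Thm.~1.1]{HI24}, and our purpose is to give a simpler proof of their result.

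\begin{thm}\label{main thm}
Suppose that $1\leq k<n$, $1<p<k+1$ and $\ell\geq 2$. For every positive, even $f\in C^{\ell}(\bbS^n)$, the equation $fs^{p-1}S_k=1$ is solved by an origin-symmetric, strictly convex hypersurface which is of class $C^{\ell+1,\alpha}$ for all $0<\alpha<1$.
\end{thm}

The main difficulty is to bound the ratio of $R=\max s$ to $r=\min s$. All earlier proofs known to us do this through a weighted gradient estimate $|\nabla s|^2\leq Cs^{\gamma}R^{2-\gamma}$, of a kind going back to Guan and Xia \cite{GX18}. Hu and Ivaki combine it with a second derivative estimate and a lemma of Chou and Wang \cite{CW00}. Mei, Wang and Weng \cite{MWW24} shortened the argument by using a lemma of Guan \cite[Lem.~3.1]{Gua23}, which passes directly from the gradient estimate to a bound on $R/r$. The recent work on the capillary version of the problem \cite{HI26,HHY26} also rests on the gradient estimate.

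We bound $R/r$ without differentiating the equation. Let $a_0\leq\dots\leq a_n$ be the semi-axes of the John ellipsoid, and touch the hypersurface from outside and from inside by dilates of the coaxial ellipsoid with semi-axes $\sqrt{a_0},\dots,\sqrt{a_n}$. Up to dimensional constants, at the outer contact point $s$ equals $R$ and the principal radii are at most $a_1,\dots,a_n$, while at the inner contact point $s$ equals $r$ and the radii are at least $a_1,\dots,a_n$ (Lemma~\ref{two points}). Evaluating \eqref{problem} at these two points gives $(R/r)^{p-1}\leq C\max f/\min f$. The nearest precedent we know is the lemma of Chou and Wang, whose proof in \cite{HI24} touches a planar projection from inside by an ellipse. The John ellipsoid is a standard tool for Minkowski-type problems, and in \cite{HHY26} a capillary version of it is used together with the gradient estimate.

The existence argument also becomes shorter. As in \cite{GG02,HI24}, we look for a fixed point of the solution map of an auxiliary equation. In \cite{HI24} that equation has its own a priori estimates, and a degree is computed from Simon's uniqueness theorem \cite{Sim67} for constant $f$ and the spectrum of the linearization. Our auxiliary equation is \eqref{problem} itself with $p=2k+1$. Since the bound on $R/r$ is scale invariant and holds for all $p>1$, we can deform the exponent through the critical value $p=k+1$. One a priori estimate then serves for the whole proof, and neither Simon's theorem nor a degree computation is needed.

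\section{Preparation}

Write $g$ and $\nabla$ for the round metric on $\bbS^n$ and its connection, and put $\tau[s]=\nabla^2s+sg$. We call $s\in C^2(\bbS^n)$ \emph{admissible} if it is positive and $\tau[s]>0$. Such a function is the support function of a closed $C^2$ hypersurface $\cM$ with positive principal curvatures which encloses the origin. The point of $\cM$ with outer normal $x$ is $s(x)x+\nabla s(x)$, and the principal radii there are the eigenvalues $\lambda_1(x)\leq\dots\leq\lambda_n(x)$ of $\tau[s]$; see \cite[Sec.~2.5]{Sch14}. The hypersurface is origin-symmetric exactly when $s$ is even. As before, $R=\max s$ and $r=\min s$.

We use two classical facts. John's theorem \cite{Joh48} states that for every origin-symmetric convex body $K\subset\bbR^{n+1}$ there is an origin-centred ellipsoid $E$ with $E\subset K\subset\sqrt{n+1}\,E$. Cauchy's interlacing theorem \cite[Sec.~4.3]{HJ13} states that if a quadratic form on $\bbR^{n+1}$ has eigenvalues $b_0\geq\dots\geq b_n$, and its restriction to a hyperplane has eigenvalues $\beta_1\geq\dots\geq\beta_n$, then $b_{i-1}\geq\beta_i\geq b_i$.

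\begin{lemma}\label{two points}
If $s$ is even and admissible, then there are $x_+,x_-\in\bbS^n$ such that
\[
\frac{R}{r}\leq (n+1)^2\,\frac{s(x_+)}{s(x_-)}
\quad\text{and}\quad
\lambda_i(x_+)\leq (n+1)^{\frac32}\lambda_i(x_-),\quad i=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Put $N=\sqrt{n+1}$. By John's theorem there is a positive definite symmetric matrix $A$ with
\[
1\leq |A^{-1}y|\leq N\quad\text{for all } y\in\cM.
\]
Its eigenvalues $a_0\leq\dots\leq a_n$ satisfy $a_0\leq r$ and $R\leq Na_n$. Let the quadratic form
\[
Q(y)=\ip{A^{-1}y}{y}
\]
attain its maximum and its minimum over $\cM$ at $y_+$ and $y_-$, and let $x_\pm$ be the outer unit normals at these points. If $y\in\cM$ is an eigenvector of $A$ with eigenvalue $a_i$, then $Q(y)=a_i|A^{-1}y|^2$. Taking $i=n$ and $i=0$ shows that $Q(y_+)\geq a_n$ and $Q(y_-)\leq N^2a_0$.

Let $(y,x)$ be either of the pairs $(y_\pm,x_\pm)$. The first order condition is $A^{-1}y=tx$ for some $t\in\bbR$. Hence $Q(y)=ts(x)$, so $t$ is positive and $t=|A^{-1}y|\in[1,N]$. Also $\ip{Ax}{x}=s(x)/t$. It follows that
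\begin{equation}\label{heights}
s(x_+)\geq \frac{a_n}{N},\qquad \ip{Ax_-}{x_-}\leq s(x_-)\leq N^2a_0.
\end{equation}
Since $R/r\leq Na_n/a_0$, this proves the first inequality.

The Hessian of $\frac12Q|_{\cM}$ at $y$ is $Q|_{x^\perp}-t\,\mathrm{II}$, where the second fundamental form $\mathrm{II}$ has the eigenvalues $1/\lambda_i(x)$. This Hessian is nonpositive at $y_+$ and nonnegative at $y_-$. Thus, if $\beta_1(x)\geq\dots\geq\beta_n(x)$ are the eigenvalues of $Q|_{x^\perp}$, then
\begin{equation}\label{touching}
\lambda_i(x_+)\leq \frac{N}{\beta_i(x_+)},\qquad \lambda_i(x_-)\geq\frac{1}{\beta_i(x_-)}.
\end{equation}
By interlacing, $a_i\beta_i(x)\geq1$ for $i=1,\dots,n$. By Cramer's rule, $\det(Q|_{x^\perp})=\ip{Ax}{x}/\det A$, so the product of these $n$ numbers is $\ip{Ax}{x}/a_0$. Therefore
\[
1\leq a_i\beta_i(x)\leq\frac{\ip{Ax}{x}}{a_0}.
\]
We use the left inequality at $x_+$ and the right one at $x_-$. With \eqref{heights} and \eqref{touching}, they give $\lambda_i(x_+)\leq Na_i$ and $\lambda_i(x_-)\geq a_i/N^2$.
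\end{proof}

\subsection{A priori estimates}
Let $\sigma_j$ be the $j$-th elementary symmetric function of the radii, and set
\[
F=\left(\binom nk\frac{\sigma_n}{\sigma_{n-k}}\right)^{\frac1k}=\left(\binom nk\frac1{S_k}\right)^{\frac1k},\qquad q=\frac{p-1}{k}\in(0,1).
\]
On positive definite matrices, $F$ is smooth and $1$-homogeneous, its derivative $(F^{ij})$ is positive definite, and $F(I)=1$. It is also concave; see, e.g., \cite{Spr05}. The equation in Theorem~\ref{main thm} takes the form
\begin{equation}\label{main eq}
F(\tau[s])=e^{\psi}s^q,\qquad \psi=\frac1k\log\left(\binom nk f\right).
\end{equation}

\begin{cor}\label{ratio}
Let $b>0$, and let $s$ be an even, admissible solution of $F(\tau[s])=\phi s^b$. Then
\[
\frac Rr\leq (n+1)^2\left((n+1)^{\frac32}\,\frac{\max\phi}{\min\phi}\right)^{\frac1b}.
\]
\end{cor}

\begin{proof}
Since $F$ is increasing and $1$-homogeneous, the second inequality of Lemma~\ref{two points} gives $\phi(x_+)s(x_+)^b\leq(n+1)^{3/2}\phi(x_-)s(x_-)^b$. Now apply the first inequality.
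\end{proof}

\begin{rem}
The corollary holds for every positive, nondecreasing, $1$-homogeneous function of the radii in place of $F$. In particular, it applies to the even, strictly convex solutions of the $L_p$-Christoffel-Minkowski equation $\sigma_k=fs^{p-1}$ with $p>1$. Unlike the bounds obtained from the gradient estimate, it involves no derivative of $f$.
\end{rem}

Once $R/r$ is bounded, the higher order estimates are routine. The bound on $\sigma_1$ below is the usual one, as in \cite{HI24,MWW24}.

\begin{prop}\label{estimates}
Let $b\in[q,2]$, $c>0$ and $\psi\in C^2(\bbS^n)$. Suppose that $u\in C^4(\bbS^n)$ is even and admissible, and that
\[
F(\tau[u])=c\,e^{\psi}u^b,\qquad \max u=1.
\]
Then, for each $\alpha\in(0,1)$,
\[
1/C\leq c\leq C,\quad u\geq 1/C,\quad \tau[u]\geq g/C,\quad \|u\|_{C^{3,\alpha}}\leq C,
\]
where $C$ depends only on $n,k,q,\alpha$ and an upper bound for $\|\psi\|_{C^2}$.
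\end{prop}

\begin{proof}
Corollary~\ref{ratio} gives $r=\min u\geq1/C$. At a maximum point of $u$ we have $\tau[u]\leq g$, so $ce^\psi\leq1$ there. At a minimum point we have $\tau[u]\geq rg$, so $ce^{\psi}\geq r^{1-b}\geq r$ there. This bounds $c$ from both sides. Moreover $|\nabla u|\leq1$, because $ux+\nabla u$ lies in the unit ball.

Write $h=ce^\psi u^b$, $\tau=\tau[u]$ and $\sigma_1=\Delta u+nu$. As $\nabla\tau$ is totally symmetric, the Ricci identity yields $\nabla^2_{ij}\sigma_1=\Delta\tau_{ij}-n\tau_{ij}+\sigma_1g_{ij}$. Concavity gives $F^{ij}\Delta\tau_{ij}\geq\Delta h$, and homogeneity gives $F^{ij}\tau_{ij}=h$. So at a maximum point of $\sigma_1$ we have $0\geq F^{ij}\nabla^2_{ij}\sigma_1\geq\Delta h-nh$, and hence
\[
n\geq\frac{\Delta h}{h}\geq\Delta\log h=\Delta\psi+b\left(\frac{\sigma_1}{u}-n-\frac{|\nabla u|^2}{u^2}\right).
\]
Thus $\lambda_n\leq\sigma_1\leq C$ on $\bbS^n$. The inequality $\lambda_1^{-1}\lambda_n^{1-k}\leq S_k=\binom nkh^{-k}\leq C$ then gives $\lambda_1\geq1/C$.

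The equation $F(\tau[u])=h$ is now concave and uniformly elliptic, with $u$ and $h$ bounded in $C^2$. The Evans-Krylov theorem \cite[Thm.~17.14]{GT83} bounds $\nabla^2u$ in some H\"older norm, and the Schauder estimates for the differentiated equation bound $u$ in $C^{3,\alpha}$.
\end{proof}

\section{Existence of solutions}

Fix $\alpha\in(0,1)$, and let $\cB$ be the Banach space of even functions in $C^3(\bbS^n)$. For $\varphi\in\cB$ we consider the auxiliary equation
\begin{equation}\label{aux}
F(\tau[v])=e^{\varphi}v^2.
\end{equation}
It belongs to the range $p>k+1$, where solvability is known \cite{GRW15,MWW24}. We include the standard continuity argument, for which Proposition~\ref{estimates} supplies the bounds.

\begin{lemma}\label{aux lemma}
For each $\varphi\in\cB$, equation \eqref{aux} has exactly one admissible solution $v\in C^{2,\alpha}(\bbS^n)$. This solution is even and of class $C^4$, and the map $\varphi\mapsto\log v$ from $\cB$ to $\cB$ is continuous and compact.
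\end{lemma}

\begin{proof}
Let $v,\tilde v$ be admissible solutions corresponding to $\varphi,\tilde\varphi$. At a point where $v/\tilde v$ attains its maximum $m$, we have $\tau[v]\leq m\tau[\tilde v]$, and so $m^2e^{\varphi}\leq me^{\tilde\varphi}$. Exchanging the roles of $v$ and $\tilde v$, we find
\begin{equation}\label{comparison}
\|\log v-\log\tilde v\|_{C^0}\leq\|\varphi-\tilde\varphi\|_{C^0}.
\end{equation}
This gives uniqueness, and hence evenness. Taking $\tilde\varphi=0$ and $\tilde v=1$, it also bounds $|\log v|$. By Schauder theory $v\in C^4$, so Proposition~\ref{estimates} applies to $v/\max v$ with $b=2$ and $c=\max v$. We obtain
\begin{equation}\label{aux bounds}
\|\log v\|_{C^{3,\alpha}}\leq C,\qquad \tau[v]\geq g/C,
\end{equation}
with $C$ uniform for $\varphi$ in bounded subsets of $\cB$.

Consider the set of $t\in[0,1]$ for which \eqref{aux}, with $t\varphi$ in place of $\varphi$, has an admissible $C^{2,\alpha}$ solution. It contains $0$, and it is closed by \eqref{aux bounds}. The linearization $\cL\eta=F^{ij}\tau[\eta]_{ij}-2e^{t\varphi}v\eta$ at a solution $v$ satisfies
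\[
\cL(v\zeta)=vF^{ij}\nabla^2_{ij}\zeta+2F^{ij}\nabla_iv\nabla_j\zeta-e^{t\varphi}v^2\zeta.
\]
The coefficient of $\zeta$ is negative, so $\cL:C^{2,\alpha}\to C^{\alpha}$ is an isomorphism. By the implicit function theorem the set is also open, and therefore it contains $1$.

Finally, compactness of $\varphi\mapsto\log v$ follows from \eqref{aux bounds} and the Arzel\`a-Ascoli theorem, and continuity follows from compactness and \eqref{comparison}.
\end{proof}

We recall Schaefer's form of the Leray-Schauder theorem.

\begin{theorem}[{\cite[Thm.~11.3]{GT83}}]
Let $T$ be a continuous, compact map of a Banach space into itself. If the set of all $w$ satisfying $w=tT(w)$ for some $t\in[0,1]$ is bounded, then $T$ has a fixed point.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $\psi$ be as in \eqref{main eq}, and assume first that $\psi\in\cB$. For $w\in\cB$, let $v$ be the solution of \eqref{aux} with $\varphi=\psi+(q-2)w$, and define
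\[
T(w)=\log u,\qquad u=\frac{v}{\max v}.
\]
By Lemma~\ref{aux lemma}, $T:\cB\to\cB$ is continuous and compact. If $w=tT(w)$ with $t\in[0,1]$, then $e^w=u^t$, and \eqref{aux} becomes
\[
F(\tau[u])=c\,e^{\psi}u^{2+t(q-2)},\qquad c=\max v.
\]
The exponent lies in $[q,2]$, so Proposition~\ref{estimates} bounds $w=t\log u$ in $\cB$ independently of $t$. Hence $T$ has a fixed point. This yields a constant $c>0$ and an even, admissible $u\in C^4(\bbS^n)$ with
\begin{equation}\label{normalized}
F(\tau[u])=c\,e^{\psi}u^q,\qquad\max u=1.
\end{equation}

If $\psi$ is only of class $C^2$, approximate it in $C^2$ by smooth, even functions. The bounds of Proposition~\ref{estimates} hold uniformly for the corresponding pairs $(c,u)$. A subsequence therefore converges in $\bbR\times C^3(\bbS^n)$ to a solution of \eqref{normalized}, with $c>0$ and with $u$ even and admissible.

Since $q\neq1$, we may set $s=c^{1/(q-1)}u$, and this function solves \eqref{main eq}. As $\psi\in C^{\ell}\subset C^{\ell-1,\alpha}$, Schauder theory gives $s\in C^{\ell+1,\alpha}(\bbS^n)$ for every $\alpha\in(0,1)$. The origin-symmetric, strictly convex hypersurface with support function $s$ is parametrized by the $C^{\ell,\alpha}$ embedding $x\mapsto sx+\nabla s$. Its unit normal is the inverse of this map and so is also of class $C^{\ell,\alpha}$. Hence the hypersurface is of class $C^{\ell+1,\alpha}$.
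\end{proof}

\end{document}
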